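\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Prism}{\mathbf{\Delta}}
\newcommand{\Nyg}{\mathcal{N}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\can}{\mathrm{can}}
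\newcommand{\TC}{\mathrm{TC}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\TPtw}{\mathrm{TP}^{(-1)}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\GDr}{\widehat{G}^{\mathrm{Dr}}}
\newcommand{\GQ}{\widehat{G}^{\mathrm{Q}}}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator*{\colim}{colim}

\title{The Drinfeld formal group by explicit descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Manam's theorems that the Drinfeld formal group extends to the syntomification of $\Spf\Zp$, is algebraizable there, and agrees with the Quillen formal group of decompleted topological periodic cyclic homology.
The algebraization is glued from rescaled multiplicative groups along an explicit power series.
An elementary estimate for integer-valued polynomials on $\Zp^\times$ shows that this series is locally a polynomial.
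\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Bhatt--Lurie and Drinfeld attach to $\Spf\Zp$ three stacks $\Zp^\Prism$, $\Zp^\Nyg$ and $\Zp^\Syn$, whose sheaves are the coefficients for prismatic, Nygaard-filtered and syntomic cohomology \cite{BL1,Bha}.
The first carries a canonical formal group $\GDr$, constructed by Drinfeld \cite{Dri}.
Topology provides a second formal group $\GQ$, which lives on $\Zp^\Syn$ and is assembled from the Quillen formal groups of $\TC^-$ and of a variant $\TPtw$ of $\TP$.
This paper gives new proofs of the two main theorems of Manam \cite{Man} about these objects.

\begin{introthm}[Theorems \ref{thm:alg} and \ref{thm:quillen}]\label{thm:A}
Up to unique isomorphism, $\GDr$ has exactly one extension to a formal group on $\Zp^\Syn$ with cotangent space $\cO\{1\}$, and this extension is $\GQ$.
In particular, for every quasiregular semiperfectoid ring $R$ there is a natural isomorphism of formal groups
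\[ \GDr_{\Prism_R}\cong \Spf \pi_0\bigl(\TPtw(R;\Zp)^{\CP^\infty}\bigr). \]
\end{introthm}

An \emph{algebraization} of a formal group is a smooth affine group scheme with connected fibers, together with an identification of its completion at the identity with the formal group.
The second theorem contains Drinfeld's conjecture \cite[Conjecture 2.12.4]{Dri}.

\begin{introthm}[Theorem \ref{thm:alg}]\label{thm:B}
The extension of $\GDr$ to $\Zp^\Syn$ has an algebraization $G$.
The pullback of $G$ to the $q$-de Rham prism is $\Spf\Zp[[q-1]][z]^\wedge_{(p,q-1)}$, with group law $z_1+z_2+(q-1)z_1z_2$.
\end{introthm}

We construct $G$ first and deduce everything else from it.
On the cyclotomic cover of $\Zp^\Syn$ there is a section $\beta$ of $\cO\{1\}$, and we take the group law $z_1+z_2+\beta z_1z_2$.
On the double overlap there are two such sections $\beta$ and $\gamma$, and the only candidate for a gluing map is
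\begin{equation}\label{eq:f}
f_{\beta,\gamma}(z)=\frac{(1+\beta z)^{\gamma/\beta}-1}{\gamma}=\sum_{n\ge1}c_nz^n,
\qquad c_n=\frac1{n!}\prod_{j=1}^{n-1}(\gamma-j\beta).
\end{equation}
The formal groups glue if the $c_n$ are integral, and the group schemes glue if moreover $c_n\to0$.
One Frobenius congruence shows that $\beta^{\deg g}g(\gamma/\beta)$ is integral whenever the polynomial $g$ maps $\Zp^\times$ to $\Zp$.
In degree $n$, such polynomials can have denominators of valuation about $pn/(p-1)^2$, whereas $n!$ has valuation only about $n/(p-1)$.
The surplus gives
\[ c_n\in(p^k,\beta^k)\qquad\text{for } n\ge p^2(k+1). \]
The comparison with $\GQ$ then reduces to a calculation over the single ring $\Zp^{\mathrm{cyc}}$.

\begin{remark*}
In \cite{Man}, Theorem \ref{thm:A} is proved using full faithfulness of the \'etale realization of $F$-gauges and the computation of $\TC(\cO_{\mathbb{C}_p};\Zp)$.
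Theorem \ref{thm:B} is then deduced from the affineness of the moduli stack of formal groups over $B\Gm$ (see also \cite{MaMo}) and a Beilinson--Lichtenbaum theorem for $\Zp$.
None of these four results is used here, and our construction of $G$ involves no homotopy theory.
Gregoric \cite{Gre} reinterprets Theorem \ref{thm:A} in spectral algebraic geometry, taking the comparison of \cite{Man} as input.

Lurie has described another proof of Drinfeld's conjecture in a lecture \cite{Lur}, by means of a stack $\mathbb{F}_1^\Syn$.
We know that proof only through the brief account in \cite{Man}, so we cannot compare the two in detail, and they may have ideas in common.
No auxiliary stack is needed below.
\end{remark*}

\begin{remark*}
Several ingredients are borrowed.
The series $(1+\beta z)^{\gamma/\beta}$ is central to Drinfeld's work over the $q$-de Rham prism \cite[\S5]{Dri}.
The ideas of using nilpotence of $p$ and $\beta$ to truncate power series, and torsionfreeness to control isomorphisms, are in \cite{Man}.
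The congruence $\gamma^{p-1}\equiv\beta^{p-1}\pmod p$ expresses the existence of the class $v_1$ of \cite[Construction 2.7]{BM}.
Bases like that of Lemma \ref{lem:basis} are classical, both for integer-valued polynomials \cite{Bhg} and for cooperations in $K$-theory \cite{AHS,CCW}.
The multiplicative class in the proof of Theorem \ref{thm:quillen} is the familiar one from Snaith's description of $K$-theory \cite{Sna}.
Our contribution is the estimate of Proposition \ref{prop:key} and the direct proof that it makes possible.
\end{remark*}

\subsection*{Organization}
Section \ref{sec:rigid} collects the background and proves a rigidity lemma.
Section \ref{sec:estimate} proves the estimate.
Section \ref{sec:alg} constructs $G$, and Section \ref{sec:quillen} compares its completion with $\GQ$.

\subsection*{Conventions}
The prime $p$ is arbitrary, and $v$ is the $p$-adic valuation.
We write qrsp for quasiregular semiperfectoid.
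Stacks are fpqc stacks on rings in which $p$ is nilpotent.
Formal groups are commutative and one-dimensional, and their cotangent spaces are taken at the identity.
The spectra $\TC$, $\TC^-$, $\TP$ and $\TPtw$ are $p$-completed, and we drop $\Zp$ from the notation.

\section{Graded formal groups on the syntomification}\label{sec:rigid}

We begin with the facts about the three stacks that we will use.

\begin{recollection}\label{rec:stacks}
Let $R$ be qrsp, with initial prism $(\Prism_R,I)$.
The Breuil--Kisin twists $P_R^i=\Prism_R\{i\}$ carry multiplicative, semilinear Frobenius maps $\phi\colon P_R^i\to I^{-i}P_R^i$ whose linearizations are isomorphisms \cite[\S2]{BL1}.
Put
\[ N_R^i=\Fil^i_\Nyg\Prism_R\{i\}=\{x\in P_R^i:\phi(x)\in P_R^i\},\qquad S_R^i=\{x\in P^i_R:\phi(x)=x\}. \]
Summing over $i\in\Z$ gives graded rings $S_R\subseteq N_R\subseteq P_R$.
The inclusion and the Frobenius are graded ring maps $\can,\phi\colon N_R\to P_R$ that agree on $S_R$.

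With the $(p,I)$-adic topologies, one has
\[ R^\Prism=\Spf\Prism_R=\Spf(P_R)/\Gm,\qquad R^\Nyg=\Spf(N_R)/\Gm, \]
and the tautological line bundles are $\cO\{1\}$.
The maps $\can$ and $\phi$ induce two open immersions $R^\Prism\to R^\Nyg$, and identifying them produces an \'etale cover $R^\Nyg\to R^\Syn$.
See \cite[\S5.5, \S6.1]{Bha} and \cite[Theorem 6.11.7]{GM}.
In particular, an element of $S_R^i$ defines a section of $\cO\{i\}$ over $R^\Syn$.

If $R$ is $p$-torsionfree, then so is $\Prism_R/I$, since it is $p$-completely flat over $R$ \cite[\S7]{BS}.
It follows that $\Prism_R$ is $p$-torsionfree and that a generator of $I$ is a nonzerodivisor on $\Prism_R/p$.
\end{recollection}

\begin{recollection}\label{rec:descent}
Let $R_0=\Zp^{\mathrm{cyc}}$, and let $R_n$ be its $p$-completed $(n+1)$-fold tensor power over $\Zp$.
These rings are $p$-torsionfree and qrsp.
The functors $(-)^\Prism$ and $(-)^\Nyg$ send quasisyntomic covers to flat covers, compatibly with \v{C}ech nerves; see \cite[Lemma 6.3]{BL2}, \cite[\S6.12]{GM} and \cite[Proposition 3.2.10]{MM}.
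Thus, for $?\in\{\Prism,\Nyg,\Syn\}$, formal groups and affine group schemes on $\Zp^?$ are equivalent to descent data on $R_\bullet^?$.
Applying the same descent to the covers $R\to R\mathbin{\widehat\otimes}R_0$, we may also specify a formal group on $\Zp^?$ by giving one on $R^?$ for every qrsp $R$, compatibly with base change.
\end{recollection}

\begin{recollection}\label{rec:drinfeld}
Let $B=\Zp[[q-1]]$ be the $q$-de Rham prism, with $I=([p]_q)$.
We need two properties of $\GDr$ and its homomorphism $\phi^*\GDr\to\GDr$.
\begin{enumerate}
\item Its cotangent space is identified with $\cO\{1\}$, compatibly with Frobenius \cite[Theorem 2.7.10, \S2.9.6]{Dri}.
\item Over $B$ it has a coordinate $z$ in which the group law is $z_1+z_2+(q-1)z_1z_2$ and the homomorphism is $z\mapsto[p]_qz$ \cite[\S2.10.6]{Dri}.
\end{enumerate}
Hence $e=dz$ is a generator of $B\{1\}$ with $\phi(e)=e/[p]_q$.

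A choice of compatible $p$-power roots of unity identifies $A=\Prism_{R_0}$ with $\Zp[q^{1/p^\infty}]^\wedge_{(p,q-1)}$, and $\Spf A\to\Spf B$ is a flat cover.
Put $\xi=[p]_{q^{1/p}}$, so that $N^i_{R_0}=\xi^iP^i_{R_0}$ for $i\ge0$, and define
\[ \beta=(q-1)e\in S^1_{R_0}. \]
We have $\beta=(q^{1/p}-1)\cdot\xi e$ in $N_{R_0}$, and $q^{1/p}-1$ is nilpotent modulo $(p,I)$.
So $\beta$ is nilpotent on every affine scheme mapping to $R_0^\Nyg$, and therefore on every affine scheme mapping to $R_0^\Syn$.
\end{recollection}

\begin{definition}
A \emph{graded formal group} on one of the stacks above is a formal group whose cotangent space is identified with $\cO\{1\}$.
Isomorphisms of graded formal groups are required to respect this identification.
\end{definition}

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $H$ and $H'$ be graded formal groups on $\Zp^\Prism$, or on $\Zp^\Syn$.
There is at most one isomorphism $H\to H'$.
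One exists if the pullbacks of $H$ and $H'$ to $\Spf A$ are isomorphic as graded formal groups.
\end{lemma}

\begin{proof}
Let $R=R_n$.
The bundles $\cO\{i\}$ have no higher cohomology on $R^\Prism$ or $R^\Nyg$, so a graded formal group on either stack has a coordinate, which can be chosen order by order.
It is therefore given by a homogeneous formal group law over $P_R$ or $N_R$.
Isomorphisms are given by series $z+\sum_{i\ge1}d_iz^{i+1}$ with $d_i$ of weight $i$.
After inverting $p$, there is exactly one such series between any two laws, namely the logarithm of the first followed by the exponential of the second.
As $P_R$ and $N_R$ are $p$-torsionfree, isomorphisms over $R_n^\Prism$ and $R_n^\Nyg$ are unique when they exist.
This proves the first claim.

It also shows that an isomorphism over $\Spf A=R_0^\Prism$ has equal pullbacks to $R_1^\Prism$, and so descends to $\Zp^\Prism$.

Now suppose that $H$ and $H'$ live on $\Zp^\Syn$.
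Choose coordinates over $R_0^\Nyg$, and let $d_i\in N^i_{R_0}[1/p]$ be the coefficients of the unique rational isomorphism.
By hypothesis $d_i\in P^i_{R_0}$.
The quotient $P^i_{R_0}/N^i_{R_0}\cong A/\xi^i$ is $p$-torsionfree, so $d_i\in N^i_{R_0}$.
The resulting isomorphism over $R_0^\Nyg$ descends to $\Zp^\Nyg$ by uniqueness over $R_1^\Nyg$.
Its two restrictions to $\Zp^\Prism$ agree, again by uniqueness, so it descends to $\Zp^\Syn$.
\end{proof}

\section{A divisibility estimate}\label{sec:estimate}

The two lemmas of this section concern only polynomials in one variable $a$.
Define
\[ h_0=\frac{a^{p-1}-1}{p},\qquad h_{j+1}=\frac{h_j-h_j^p}{p}. \]
By Fermat's little theorem, each $h_j$ maps $\Zp^\times$ to $\Zp$.
Every integer $m\ge0$ can be written uniquely as
\[ m=r+(p-1)M,\qquad M=\sum_jm_jp^j,\qquad 0\le r\le p-2,\quad 0\le m_j\le p-1, \]
and we set
\[ g_m=a^r\prod_jh_j^{m_j},\qquad w(m)=v\bigl((pM)!\bigr). \]

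\begin{lemma}\label{lem:basis}
\begin{enumerate}
\item Up to sign, $p^{w(m)}g_m$ is a monic polynomial of degree $m$ in $\Z[a]$.
\item If $g=\sum_m\lambda_mg_m\in\Q[a]$ maps $\Zp^\times$ to $\Zp$, then every $\lambda_m$ lies in $\Z_{(p)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, $p^{1+p+\dots+p^j}h_j$ is, up to sign, a monic integral polynomial of degree $(p-1)p^j$.
Legendre's formula gives $w(m)=\sum_jm_j(1+p+\dots+p^j)$, and (1) follows.

For (2), it suffices to show that the functions $\Zp^\times\to\Fp$ induced by the $g_m$ are linearly independent.
Indeed, if some $\lambda_m$ were not $p$-integral, multiplying by the least power of $p$ that clears all denominators would give a nontrivial relation among these functions.

Let $x,y\in\Zp^\times$ satisfy $v(x-y)=i\ge1$.
Then $v(h_0(x)-h_0(y))=i-1$, because $(x^{p-1}-y^{p-1})/(x-y)\equiv(p-1)x^{p-2}$ is a unit.
For $s,s'\in\Zp$ distinct and congruent modulo $p$, we have $v(s^p-s'^p)>v(s-s')$.
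Induction on $j$ now gives $v(h_j(x)-h_j(y))=i-1-j$ for $j<i$.
In particular, $h_{i-1}$ distinguishes $x$ from $y$ modulo $p$.
So, for each $J$, the map
\[ (a,h_0,\dots,h_{J-1})\colon\Zp^\times\to\Fp^\times\times\Fp^J \]
is injective on the $(p-1)p^J$ integers in $[1,p^{J+1}]$ that are prime to $p$.
It is therefore surjective.
The $g_m$ with $m<(p-1)p^J$ are the pullbacks of the monomials with first exponent at most $p-2$ and other exponents at most $p-1$.
These monomials are linearly independent as functions on $\Fp^\times\times\Fp^J$.
\end{proof}

\begin{lemma}\label{lem:binom}
For $n\ge1$, write
\[ \frac{(a-1)(a-2)\cdots(a-n+1)}{n!}=\sum_{m=0}^{n-1}\lambda_{n,m}\,g_m. \]
Then $\lambda_{n,m}\in\Z_{(p)}$.
If $k\ge1$, $n\ge p^2(k+1)$ and $m\ge n-k$, then $p^k$ divides $\lambda_{n,m}$.
\end{lemma}

\begin{proof}
The left side is $a^{-1}\binom an$, which maps $\Zp^\times$ to $\Zp$, so the first claim follows from Lemma \ref{lem:basis}(2).

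By Lemma \ref{lem:basis}(1), the polynomials $p^{w(m)}g_m$ form a $\Z$-basis of $\Z[a]$.
Expanding $(a-1)\cdots(a-n+1)$ in this basis shows that $n!\,\lambda_{n,m}\,p^{-w(m)}\in\Z$.
Thus
\[ v(\lambda_{n,m})\ge v\bigl((pM)!\bigr)-v(n!),\qquad M=\lfloor m/(p-1)\rfloor. \]
Under the stated hypotheses,
\[ pM-n\ge\frac{p(n-k-p+2)}{p-1}-n=\frac{n-pk-p^2+2p}{p-1}\ge pk. \]
So $(pM)!/n!$ is a product of at least $pk$ consecutive integers, and is divisible by $p^k$.
\end{proof}

We now apply this to the coefficients in \eqref{eq:f}.

\begin{proposition}\label{prop:key}
Let $R$ be a $p$-torsionfree qrsp ring.
Let $\beta,\gamma\in S^1_R$ be the images of $(q-1)e$ under two maps $R_0\to R$.
Then the element
\[ c_n=\frac1{n!}\prod_{j=1}^{n-1}(\gamma-j\beta)\in S_R^{n-1}[1/p] \]
lies in $S_R^{n-1}$.
It lies in the ideal $(p^k,\beta^k)$ of $S_R$ whenever $n\ge p^2(k+1)$.
\end{proposition}

\begin{proof}
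Regard $\Prism_R$ as an $A$-algebra through the first map, so that $\beta=(q-1)e$.
Since $\Prism_R$ is $p$-torsionfree, an element of $S_R$ that is divisible by $p$ in $P_R$ is divisible by $p$ in $S_R$.

Let $x=ye^i\in S^i_R$, with $y\in\Prism_R$ and $i\ge0$.
The equation $\phi(x)=x$ says that $\phi(y)=[p]_q^i\,y$.
Modulo $p$ we have $\phi(y)\equiv y^p$ and $[p]_q\equiv(q-1)^{p-1}$.
Hence
\begin{equation}\label{eq:cong}
x^p\equiv\beta^{(p-1)i}x\pmod{pS_R}.
\end{equation}

Write $\gamma=(q'-1)e'$, where $q'$ and $e'$ come from the second map.
The element $[p]_{q'}\equiv(q'-1)^{p-1}$ generates $I$, so $\gamma$ is a nonzerodivisor on $P_R/p$ by Recollection \ref{rec:stacks}.
Taking $x=\gamma$ in \eqref{eq:cong} and cancelling $\gamma$ gives
\begin{equation}\label{eq:v1}
\gamma^{p-1}\equiv\beta^{p-1}\pmod{pS_R}.
\end{equation}

For $g\in\Q[a]$ of degree $m$, let $\tilde g\in S^m_R[1/p]$ be the value at $(\beta,\gamma)$ of the homogeneous polynomial $X^mg(Y/X)$.
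With $i=(p-1)p^j$, we have
\[ \tilde h_0=\frac{\gamma^{p-1}-\beta^{p-1}}p,\qquad \tilde h_{j+1}=\frac{\beta^{(p-1)i}\,\tilde h_j-\tilde h_j^{\,p}}{p}. \]
By \eqref{eq:v1}, \eqref{eq:cong} and induction, all the $\tilde h_j$ lie in $S_R$.
So do the products $\tilde g_m=\gamma^r\prod_j\tilde h_j^{\,m_j}$.
Homogenizing the identity of Lemma \ref{lem:binom} gives
\[ c_n=\sum_{m=0}^{n-1}\lambda_{n,m}\,\beta^{n-1-m}\,\tilde g_m\in S_R^{n-1}. \]
The terms with $m<n-k$ are divisible by $\beta^k$.
If $n\ge p^2(k+1)$, the remaining terms are divisible by $p^k$.
\end{proof}

\section{Construction of the algebraization}\label{sec:alg}

\begin{construction}\label{con:G}
Let $R$ be a qrsp ring with a map from $R_0$, and let $\beta\in S_R^1$ be the resulting element.
Define $G_\beta$ to be the total space of $\cO\{-1\}$ over $R^\Syn$, with group law
\[ F_\beta(z_1,z_2)=z_1+z_2+\beta z_1z_2. \]
The inverse $-z/(1+\beta z)$ exists because $\beta$ is locally nilpotent.
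Thus $G_\beta$ is a smooth affine commutative group scheme.
Its underlying scheme is locally the affine line, and its cotangent space is $\cO\{1\}$.

Suppose that $R$ is $p$-torsionfree and that we are given two or three maps $R_0\to R$, with associated elements $\beta,\gamma,\delta$.
Over $S_R[1/p]$, the law $F_\beta$ has logarithm $\ell_\beta(z)=\sum_{n\ge1}(-\beta)^{n-1}z^n/n$, and the series \eqref{eq:f} is $f_{\beta,\gamma}=\ell_\gamma^{-1}\circ\ell_\beta$.
Therefore
\begin{equation}\label{eq:cocycle}
\begin{gathered}
f_{\beta,\gamma}\bigl(F_\beta(z_1,z_2)\bigr)=F_\gamma\bigl(f_{\beta,\gamma}(z_1),f_{\beta,\gamma}(z_2)\bigr),\\
f_{\gamma,\delta}\circ f_{\beta,\gamma}=f_{\beta,\delta},\qquad f_{\beta,\beta}(z)=z.
\end{gathered}
\end{equation}
By Proposition \ref{prop:key}, these series have coefficients in the $p$-torsionfree ring $S_R$, so the identities hold over $S_R$.

On an affine scheme mapping to $R^\Syn$, both $p^k$ and $\beta^k$ vanish for some $k$.
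By Proposition \ref{prop:key} again, $f_{\beta,\gamma}$ is there a \emph{polynomial}, of degree less than $p^2(k+1)$.
Since $c_n$ is a section of $\cO\{n-1\}$, we obtain a morphism of schemes $f_{\beta,\gamma}\colon G_\beta\to G_\gamma$ over $R^\Syn$.
By \eqref{eq:cocycle}, it is an isomorphism of group schemes, with inverse $f_{\gamma,\beta}$.

Take $R=R_1$ with its two maps from $R_0$.
Then $f_{\beta,\gamma}$ is a descent datum on the group scheme $G_\beta$ over $R_0^\Syn$, the cocycle condition being \eqref{eq:cocycle} for $R=R_2$.
We let $G$ be the resulting smooth affine group scheme over $\Zp^\Syn$, and $\hG$ its completion at the identity.
The fibers of $G$ are connected.
As $c_1=1$, the cotangent space of $\hG$ is $\cO\{1\}$.
\end{construction}

The following theorem contains Theorem \ref{thm:B} and the extension and uniqueness statements of Theorem \ref{thm:A}.

\begin{theorem}\label{thm:alg}
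\begin{enumerate}
\item The graded formal group $\hG$ extends $\GDr$.
Any other extension of $\GDr$ to a graded formal group on $\Zp^\Syn$ is uniquely isomorphic to $\hG$.
\item The pullback of the algebraization $G$ to $B$ is $\Spf B[z]^\wedge_{(p,q-1)}$, with group law $z_1+z_2+(q-1)z_1z_2$.
The restriction of $G$ to $\Zp^\Prism$ is the algebraization predicted by \cite[Conjecture 2.12.4]{Dri}.
\end{enumerate}
\end{theorem}

\begin{proof}
Over $\Spf A$, trivialize $\cO\{1\}$ by $e$.
Then $G$ becomes the affine line with group law $z_1+z_2+(q-1)z_1z_2$, and $dz=e$.
By Recollection \ref{rec:drinfeld}, the graded formal groups $\hG$ and $\GDr$ are thus isomorphic over $\Spf A$.
Lemma \ref{lem:rigid}, applied on $\Zp^\Prism$ and then on $\Zp^\Syn$, gives (1).

For (2), consider two algebraizations of a formal group that are locally affine lines.
There is at most one isomorphism between them inducing the identity on the formal group, since $T[z]\to T[[z]]$ is injective for every ring $T$.
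Hence such an isomorphism descends along any flat cover over which it exists.
The pullback of $G$ to $B$ and the group scheme in the statement agree over $A$, so they agree over $B$.

Drinfeld's conjecture also prescribes the algebraization of $\phi^*\GDr$.
Over $B$, the prescribed one is the affine line with coordinate $z/[p]_q$, which is the Frobenius pullback of the group scheme in the statement \cite[\S2.10.6, \S2.12]{Dri}.
It therefore agrees with $\phi^*G$, by descent along $\Spf B\to\Zp^\Prism$.
\end{proof}

\section{Comparison with the Quillen formal group}\label{sec:quillen}

We first construct $\TPtw$ and $\GQ$, which are needed to state the comparison.
These constructions are not new.
Lemma \ref{lem:TP} is \cite[Proposition 1.2]{Man}, and we include its proof for completeness.
The formula for $\TPtw$ that we use, and the fiber product in Construction \ref{con:GQ}, appear in \cite[\S1]{Gre}, where Mathew and Raksit respectively are also credited.

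\begin{recollection}
For $R$ qrsp, the ring spectra $\TC^-(R)$ and $\TP(R)$ are even.
Their homotopy rings are the Nygaard completions
\[ \pi_{2*}\TC^-(R)=\widehat N_R,\qquad \pi_{2*}\TP(R)=\widehat P_R, \]
and the canonical and Frobenius maps $\TC^-(R)\to\TP(R)$ induce the completions of $\can$ and $\phi$.
See \cite[Theorem 1.12]{BMS}, \cite[Theorem 13.1]{BS} and \cite[\S5.6]{BL1}.
Since $\Prism_R$ is $I$-adically complete, $\phi\colon N_R\to P_R$ extends to $\tilde\phi\colon\widehat N_R\to P_R$.

Choose a perfectoid ring $R'$ mapping to $R$.
One can write $N_{R'}=\Prism_{R'}[u,t]/(ut-d)$, where $u$ and $t$ have weights $1$ and $-1$, the element $\phi(d)$ generates $I$, and $\phi(u)$ is a unit of $P_{R'}$.
As $d^p\equiv\phi(d)\pmod p$, completion at $(p,d)$ is the same as completion at $(p,I)$.
Set
\[ \TPtw(R)=\TC^-(R)[u^{-1}]^\wedge_{(p,d)}. \]
\end{recollection}

\begin{lemma}\label{lem:TP}
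The spectrum $\TPtw(R)$ is even, and $\tilde\phi$ identifies $\pi_{2*}\TPtw(R)$ with $P_R$.
\end{lemma}

\begin{proof}
Let $D$ be the weight $0$ part of $\widehat N_R[u^{-1}]$.
Multiplication by $t$ on $\widehat N_R$ is injective with cokernel $\bigoplus_i\gr^i_\Nyg\Prism_R\{i\}$.
So $d=ut$ is injective on $D$, and
\[ D/d=\colim_i\gr^i_\Nyg\Prism_R\{i\}, \]
with transition maps given by $u$.
By \cite[Theorem 12.2]{BS}, the divided Frobenius $\phi(u)^{-i}\phi$ identifies the $i$th term with the $i$th step of the conjugate filtration on $\Prism_R/I$.
The derived $p$-completion of the union of these steps is $\Prism_R/I$ \cite[Construction 7.6]{BS}.
Hence $\tilde\phi\colon D\to\Prism_R$ exhibits $\Prism_R$ as the derived $(p,d)$-completion of $D$.
By periodicity, the derived completions of all homotopy groups of $\TC^-(R)[u^{-1}]$ are discrete, so they are the homotopy groups of its completion.
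\end{proof}

Thus $\TPtw(R)$ is the initial $(p,I)$-complete commutative $\TC^-(R)$-algebra in which every homogeneous class with invertible image under $\tilde\phi$ is invertible.
This universal property is the definition used in \cite{Man}.
It shows that $\TPtw(R)$ is independent of choices and functorial in $R$.
It also gives a natural factorization of the Frobenius as
\[ \TC^-(R)\xrightarrow{\tilde\phi}\TPtw(R)\to\TP(R). \]
The second map induces the completion $P_R\to\widehat P_R$, since the two maps agree on $\widehat N_R[u^{-1}]$.
It is an equivalence for perfectoid $R$.

\begin{construction}\label{con:GQ}
For $R$ qrsp, form the commutative ring spectrum
\[ E(R)=\TC^-(R)\times_{\can,\,\TP(R)}\TPtw(R). \]
Since $P_R/N_R=\widehat P_R/\widehat N_R$, the Mayer--Vietoris sequence shows that $E(R)$ is even with $\pi_{2*}E(R)=N_R$.
There are two ring maps $E(R)\to\TPtw(R)$: the second projection, and the first projection followed by $\tilde\phi$.
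On homotopy groups they induce $\can$ and $\phi$.

Any even commutative ring spectrum $E$ has a Quillen formal group $\Spf\pi_{2*}(E^{\CP^\infty})$ over $\Spec(\pi_{2*}E)/\Gm$.
Its cotangent space is the tautological line bundle, and its formation commutes with base change.
So $E(R)$ gives a graded formal group on $R^\Nyg$, both of whose restrictions to $R^\Prism$ are identified with $\Spf\pi_0(\TPtw(R)^{\CP^\infty})$.
We obtain a graded formal group on $R^\Syn$, naturally in $R$.
By Recollection \ref{rec:descent}, these define a graded formal group $\GQ$ on $\Zp^\Syn$.

This is the Quillen formal group of \cite[\S4]{Man}.
The $F$-gauge attached there to $\CP^n$ is obtained by pulling back the Nygaard filtration along $\pi_0(\TPtw(R)^{\CP^n})\to\pi_0(\TP(R)^{\CP^n})$.
After twisting, that pullback is $\pi_{2*}(E(R)^{\CP^n})$, and its Frobenius is induced by $\tilde\phi$.
\end{construction}

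The remaining input is the value of the cyclotomic trace on one class.

\begin{recollection}\label{rec:bott}
The trace $K(R_0)\to\TC(R_0)$ is a map of ring spectra \cite{BGT}.
Anschütz and Le Bras show that the composite
\[ T_p(R_0^\times)\to\pi_2K(R_0;\Zp)\to\pi_2\TC(R_0)\to\pi_2\TP(R_0) \]
is the $q$-logarithm, for a suitable trivialization of the target \cite[Theorem 1.2]{ALB}.
Since $\log_q(q)=q-1$, a generator of $T_p\mu_{p^\infty}$ is sent to $q-1$ times a generator of $\pi_2\TP(R_0)=A\{1\}$.
\end{recollection}

\begin{theorem}\label{thm:quillen}
There is a unique isomorphism $\GQ\cong\hG$ of graded formal groups on $\Zp^\Syn$.
Consequently $\GDr_{\Prism_R}\cong\Spf\pi_0(\TPtw(R)^{\CP^\infty})$, naturally in the qrsp ring $R$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:rigid}, it suffices to find a coordinate $z$ on $\GQ_A$ with $dz=e$ and group law $z_1+z_2+(q-1)z_1z_2$.
As $R_0$ is perfectoid, the coordinate ring of $\GQ_A$ is $\pi_0(\TP(R_0)^{\CP^\infty})$.
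Write it as $A[[x]]$ with $dx=e$, and let $F$ be the group law.

Tensor product of line bundles and the trace give maps of ring spectra
\[ \Sigma^\infty_+B\mu_{p^\infty}\to K(R_0)\to\TC(R_0)\to\TP(R_0). \]
The map $B\mu_{p^\infty}\to BS^1=\CP^\infty$ is multiplicative and is a mod $p$ homology equivalence.
The composite above is therefore a class $L\in A[[x]]$ with
\[ L(0)=1,\qquad L(F(x_1,x_2))=L(x_1)L(x_2). \]
Its differential $dL\in A\{1\}$ is the restriction of $L-1$ to $S^2\subset\CP^\infty$, which is the class of Recollection \ref{rec:bott}.
So $dL=\eta\,(q-1)e$ for some $\eta\in A^\times$.
The class $dL$ comes from $\TC$, so it is fixed by $\phi$, as is $(q-1)e$.
Hence $\eta\in A^{\phi=1}=\Zp$ is a $p$-adic unit.
Replacing $L$ by $L^{1/\eta}$, we may assume that $dL=(q-1)e$.

We claim that $L\equiv1\pmod{q-1}$.
Otherwise, over $A/(q-1)$, we have $L=1+bx^n+\cdots$ with $b\ne0$ and $n\ge2$.
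Comparing coefficients of $x_1^{n-1}x_2$ in the identity for $L$ gives $nb=0$.
This is impossible, because $A/(q-1)$ is torsionfree.

Thus $z=(L-1)/(q-1)$ lies in $A[[x]]$ and satisfies $dz=e$, so it is a coordinate.
Since $q-1$ is a nonzerodivisor, multiplicativity of $L=1+(q-1)z$ says that its group law is $z_1+z_2+(q-1)z_1z_2$.
This proves the first assertion.
The second follows from Theorem \ref{thm:alg}(1) by pulling back along $\Spf\Prism_R\to\Zp^\Prism$.
\end{proof}

\begin{remark}
The comparison also respects Frobenius.
After inverting $I$, Drinfeld's homomorphism and the $F$-gauge structure on $\GQ$ each give an isomorphism $\phi^*\GDr\to\GDr$.
By Recollection \ref{rec:drinfeld}(1) these have the same derivative.
They therefore agree over the torsionfree ring $A[1/I]$, and hence everywhere.
\end{remark}

\end{document}
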